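\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L^\eps}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\He}{H^1_\eps}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stochastic stability of boundary droplets]
{A short proof of the stochastic stability of boundary droplets
for the mass-conserving Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a small droplet on the boundary of a planar domain, evolving
by the mass-conserving Allen-Cahn equation with additive noise.
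Antonopoulou, Bates, Bl\"omker and Karali derived its equation of motion
and showed that, for weak noise, the solution stays near the manifold of
droplets in $L^2$ and $H^1$ for times polynomial in $1/\eps$. We give a
short proof of these results under the same hypotheses. The solution is
compared with a droplet whose position solves an ordinary differential
equation, and the difference is measured in one weighted norm. Stability
in both spaces then follows from a single energy inequality, and it
holds for times exponential in a power of $1/\eps$.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} {\small Stochastic Allen-Cahn equation, mass
conservation, droplet, slow manifold, phase adaptation, exit time.}

\section{Introduction}

\subsection{The problem}
Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain, let $\delta>0$
be small and fixed, and put $\Omega_\delta=\delta^{-1}\Omega$. We study
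\begin{equation}\label{spde}
dw=\CL(w)\,dt+dW\quad\text{in }\Omega_\delta,\qquad
\partial_nw=0\quad\text{on }\partial\Omega_\delta,\qquad
\int_{\Omega_\delta}w(0)\,dx=|\Omega_\delta|-\pi,
\end{equation}
as $\eps\to0^+$. Here
\[
\CL(w)=\eps^2\Delta w-Pf(w),\qquad f(w)=w^3-w,\qquad
Pg=g-\frac1{|\Omega_\delta|}\int_{\Omega_\delta}g\,dx .
\]
The equation models phase separation in a binary mixture of fixed
composition. With the mass chosen in \eqref{spde}, the minority phase
fills a half-disc of radius about one, which corresponds to a droplet of
radius about $\delta$ in $\Omega$.

The deterministic equation goes back to Rubinstein and Sternberg
\cite{RS}. Alikakos, Chen and Fusco \cite{ACF} constructed an
approximately invariant manifold of boundary droplets, along which a
droplet slides in the direction of increasing curvature. Bates and Jin
\cite{BJ} found an invariant manifold close to it.

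The stochastic problem was treated by Antonopoulou, Bates, Bl\"omker and
Karali \cite{ABBK}. They first derive a stochastic equation for the
position of the droplet. They use it to estimate the distance to the
manifold in $L^2$, and then its gradient, and each of these two estimates
is followed by an induction over moments. Related schemes are used for
fronts in \cite{ABK,SB} and for interior bubbles in \cite{BS}. Our purpose
is to reach the conclusions of \cite{ABBK} by a shorter route.

Throughout, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega_\delta)$,
and $H^2_N$ is the space of $H^2$-functions with zero normal derivative.
The parameter $\eps$ is always sufficiently small. Constants $C$ may
depend on $\Omega_\delta$ and on the fixed parameters of a statement, but
not on $\eps$, on time or on the position of the droplet.

\subsection{Assumptions on the noise}
As in \cite{ABBK}, $W=\sum_j a_j\beta_je_j$, where the $\beta_j$ are
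independent Brownian motions and $(e_j)$ is an orthonormal basis of
$L^2(\Omega_\delta)$. The covariance is given by $\CQ e_j=a_j^2e_j$. We
assume that $W$ has spatial mean zero, so that \eqref{spde} conserves
mass, and that
\[
\eta_0=\sum_ja_j^2,\qquad \eta_1=\|\CQ\|,\qquad
\eta_2=\sum_ja_j^2\|\nabla e_j\|^2
\]
are finite. These numbers may depend on $\eps$.

We take a deterministic $w(0)\in H^1$; see Remark \ref{rem:rough} for data
in $L^2$. Then \eqref{spde} has a unique solution, with paths in
$C([0,T];H^1)\cap L^2(0,T;H^2_N)$ for every $T$. Indeed, the stochastic
convolution has this regularity, and subtracting it leaves a parabolic
equation whose nonlinearity is Lipschitz from bounded sets of $H^1$ into
$L^2$. There is no blow-up, because the mass is constant and $f'\ge-1$
gives
$d\|\nabla w\|^2\le(2\|\nabla w\|^2+\eta_2)dt+2(\nabla w,\nabla dW)$.

\subsection{The droplet}
Fix an integer $K$. In \cite{ACF} a droplet state $u(\xi)=u(x,\xi,\eps)$
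and a velocity $c(\xi)=c(\xi,\eps)$ are constructed. Both are smooth, and
periodic in the arc-length $\xi\in\mathbb R$ along the boundary. Primes on
$u$ denote derivatives in $\xi$. We use the three deterministic facts
below, on which \cite{ABBK} also rests. We state them in the form, and
with the page references, in which they are quoted there.

\smallskip
\noindent\textbf{(D1)} \emph{Approximate invariance}
\cite[Theorem 2.5 and (2.54)]{ACF}. One has $\partial_nu=0$,
$\int_{\Omega_\delta} u=|\Omega_\delta|-\pi$, $c=\CO(\delta^2)$ and
\[
\CL(u)=\eps^2c\,u'+\CB,\qquad \|\CB\|_{L^\infty}\le C\eps^K .
\]
In particular $u'$ has mean zero and $\partial_nu'=0$.

\smallskip
\noindent\textbf{(D2)} \emph{Spectral gap} (the spectral theorem of
\cite{ACF}). Let $L=-\eps^2\Delta+f'(u)$. There is $\nu_0>0$ such that,
for every $z\in H^1$ of mean zero with $z\perp u'$,
\[
(Lz,z):=\int_{\Omega_\delta}\big(\eps^2|\nabla z|^2+f'(u)z^2\big)dx
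\ge\nu_0\eps^2\|z\|^2 .
\]

\smallskip
\noindent\textbf{(D3)} \emph{Shape} \cite[pp.~251--258, 294, 297]{ACF}.
One has $\|u'\|\ge C^{-1}\eps^{-1/2}$ and
\[
u=U(r/\eps)+\eps q,\qquad U(R)=\tanh(R/\sqrt2),\qquad
|\nabla^n\partial_\xi^jq|\le C_{n,j}\,\eps^{-n-j}.
\]
Here $r$ is the signed distance from an almost semicircular arc
$\Gamma(\xi,\eps)$ that meets $\partial\Omega_\delta$ orthogonally. Outside
a fixed neighborhood of $\Gamma$ we continue $r$ smoothly, keeping it away
from zero. Its derivatives in $x$ and $\xi$ are bounded uniformly in
$\eps$. The term $\eps q$ collects the higher inner, outer and corner
terms of the expansion, whose variables are stretched by at most $1/\eps$.

\smallskip
The next lemma follows from (D3) and is proved in Section \ref{sec:est}.

\begin{lemma}\label{lem:est}
We have $\|u\|_{L^\infty}\le C$, $\|u'\|_{L^\infty}\le C\eps^{-1}$,
$|(u',u'')|\le C\eps^{-1}$ and
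\[
\|\nabla^n\partial_\xi^ju\|\le C\eps^{1/2-n-j}
\qquad (j\ge1,\ n+j\le4).
\]
\end{lemma}

\subsection{The manifold}
Let $\CM=\{u(\xi):\xi\in\mathbb R\}$ and
$\|z\|_{\He}^2=\|z\|^2+\eps^2\|\nabla z\|^2$. By $\CN^\rho_{\He}$ we denote
the set of functions whose $\He$-distance from $\CM$ is less than $\rho$.
For $w\in L^2$ put
\[
A(w,s)=\|u'(s)\|^2-(w-u(s),u''(s)).
\]

\begin{lemma}\label{lem:coord}
There are $\ell,\rho_0>0$ with the following property. If
$\|w-u(\zeta)\|\le2\rho_0\eps^{1/2}$, then $A(w,s)\ge C^{-1}\eps^{-1}$ for
$|s-\zeta|\le\ell\eps$, and this interval contains exactly one point $\xi$
with $w-u(\xi)\perp u'(\xi)$. The point is interior, and
\begin{equation}\label{compare}
\|w-u(\xi)\|\le\|w-u(\zeta)\|,\qquad
\|\nabla(u(\xi)-u(\zeta))\|\le C\eps^{-1}\|w-u(\zeta)\| .
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi(s)=\frac12\|w-u(s)\|^2$ has $\phi'=-(w-u,u')$ and
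$\phi''=A$. On the interval, $\|w-u(s)\|\le C(\rho_0+\ell)\eps^{1/2}$, and
hence $\phi''\ge C^{-1}\eps^{-1}-C(\rho_0+\ell)\eps^{-1}$. Fix $\ell$ so
small that this is at least $(2C\eps)^{-1}$ for all $\rho_0\le\ell$. Since
$|\phi'(\zeta)|\le C\eps^{-1/2}\|w-u(\zeta)\|$, for small $\rho_0$ the
derivative $\phi'$ vanishes at a point $\xi$ with
\[
|\xi-\zeta|\le C\eps^{1/2}\|w-u(\zeta)\|<\ell\eps .
\]
By strict convexity, $\xi$ is the only critical point in the interval and
is the minimizer there. The last bound follows from
$\|\nabla u'\|\le C\eps^{-3/2}$.
\end{proof}

By the implicit function theorem, $\xi$ depends smoothly on $(w,\zeta)$.
Suppose that $w(0)=u(\xi_0)+v(0)$ with $v(0)\perp u'(\xi_0)$ and
$\|v(0)\|<\rho_0\eps^{1/2}$. We apply the lemma with $\zeta=\xi_0$, and
reset $\zeta$ to the current value of $\xi$ whenever $w$ has moved by
$\frac12\rho_0\eps^{1/2}$ in $L^2$. This gives a continuous adapted process
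$\xi(t)$ with $\xi(0)=\xi_0$ and
\begin{equation}\label{split}
w(t)=u(\xi(t))+v(t),\qquad v(t)\perp u'(\xi(t)),
\end{equation}
until $\|v\|$ reaches $\rho_0\eps^{1/2}$. Any other continuous solution of
\eqref{split} starting from $\xi_0$ agrees with $\xi$, since by the lemma
the set of times where they agree is both open and closed. Thus $(\xi,v)$
are the coordinates of \cite{ABBK}. Note that $v$ has mean zero.

\subsection{Main results}
The main result is Theorem \ref{thm:main}. Let $k>5$, and suppose that
\[
\|v(0)\|=\CO(\eps^{k-2}),\quad \|\nabla v(0)\|=\CO(\eps^{k-4}),\quad
\eta_0=\CO(\eps^{2k-2+\tilde k}),\quad \eta_2=\CO(\eps^{2k-6})
\]
for some $\tilde k>0$. The theorem says that, for every $\tilde\kappa>0$,
the bounds $\|v\|=\CO(\eps^{k-2})$ and
$\|\nabla v\|=\CO(\eps^{k-4-\tilde\kappa})$ persist up to time $T$, outside
an event of probability at most $(1+T)\exp(-c_0\eps^{-\beta})$ with
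$c_0,\beta>0$. The bound on $\|v\|$ needs only the assumptions on
$\|v(0)\|$ and $\eta_0$. Taking $T=\eps^{-N}$ gives Theorems 3.4 and 3.11
and Corollary 3.12 of \cite{ABBK}; we use the numbering of the arXiv
version.

The proof, in Section \ref{sec:stab}, does not use the stochastic equation
for $\xi$. We compare $w$ with $u(\zeta)$, where $\zeta$ solves an ordinary
differential equation that pulls it toward the droplet. Since $\zeta$ is
differentiable in time, it produces no It\^o corrections. This device is
due to Stannat \cite{St}, who introduced it for traveling waves of the
Nagumo equation, together with an inequality of the type of Lemma
\ref{lem:gap}. We then observe that the four assumptions above are bounds
in the single norm
\[
\big(\|y\|^2+\eps^{4+2\tilde\kappa}\|\nabla y\|^2\big)^{1/2}.
\]
Its gradient part has so little weight that the gap of order $\eps^2$
absorbs all the terms that it generates. One application of It\^o's
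formula to an exponential of the squared norm then replaces both
inductions. This last step is standard; see for instance \cite{KS}.
Exponentially long stability times are known for traveling waves and other
patterns generated by symmetries \cite{HH,Mac}.

Section \ref{sec:dyn} recovers the equation of motion, that is, Theorems
2.5 and 2.7 and Corollary 2.8 of \cite{ABBK}. There we apply It\^o's
formula to the implicit function $w\mapsto\xi$, in the spirit of
\cite{IM}. No result proved in \cite{ABBK} is used.

\section{Stochastic dynamics}\label{sec:dyn}

In this section $u$ and its derivatives are evaluated at $\xi(t)$, and we
write $A=A(w,\xi)$ and $\sigma=A^{-1}u'$.

\subsection{The exact equation of motion}

\begin{lemma}\label{lem:exact}
As long as \eqref{split} is defined,
$d\xi=(\sigma,\CL(w))\,dt+d\CA_t$, where
\begin{equation}\label{dA}
d\CA_t=A^{-1}\Big[\tfrac12(v,u''')-\tfrac32(u',u'')\Big](\CQ\sigma,\sigma)\,dt
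+A^{-1}(\sigma,\CQ u'')\,dt+(\sigma,dW).
\end{equation}
\end{lemma}

\begin{proof}
Between two resets of $\zeta$, the position $\xi$ is a function of $w$ on a
ball of $L^2$, with bounded derivatives of every order. Differentiating
$(w-u(\xi),u'(\xi))=0$ in a direction $g$ gives $A\,D\xi[g]=(u',g)$, that
is, $D\xi[g]=(\sigma,g)$. The derivative of $A$ in this direction is
$[3(u',u'')-(v,u''')](\sigma,g)-(u'',g)$. A second differentiation
therefore gives
\[
A\,D^2\xi[g,g]=2(u'',g)(\sigma,g)+\big[(v,u''')-3(u',u'')\big](\sigma,g)^2 .
\]
Now use It\^o's formula
$d\xi=D\xi[dw]+\frac12\sum_ja_j^2D^2\xi[e_j,e_j]\,dt$, see \cite{DPZ}.
\end{proof}

\subsection{The approximate equation of motion}
We first show that the linear term contributes little to the drift.

\begin{lemma}\label{lem:lin}
Let $K\ge3$. If $v\in L^2$ has mean zero and $v\perp u'(\xi)$, then
$|(Lu',v)|\le C\eps^{1/2}\|v\|$.
\end{lemma}

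\begin{proof}
Put $\phi(s)=(\CL(u(\xi+s)),v)$, so that $\phi'(0)=-(Lu',v)$. By (D1), the
orthogonality and $\|u''\|\le C\eps^{-3/2}$, we have
$|\phi(s)|\le C(\eps^{1/2}|s|+\eps^K)\|v\|$. By Lemma \ref{lem:est},
\[
|\phi''|=|(\eps^2\Delta u''-f'(u)u''-6u(u')^2,v)|\le C\eps^{-3/2}\|v\| .
\]
Taylor's formula gives
$|\phi'(0)|\le\eps^{-2}|\phi(\eps^2)-\phi(0)|+\eps^2\sup|\phi''|
\le C\eps^{1/2}\|v\|$.
\end{proof}

\begin{theorem}\label{thm:dyn}
Let $K>k>5/2$ and $\tilde\kappa,C_0>0$. As long as
$\|v\|\le C_0\eps^{k-2}$, we have $\|\sigma\|=\CO(\eps^{1/2})$,
$A^{-2}(u',\CQ u'')=\CO(\eta_1)$ and
\begin{equation}\label{noise}
d\CA_t=A^{-2}(u',\CQ u'')\,dt
+\CO\big(\eta_1\eps^{\min\{1,\,k-5/2\}}\big)dt+(\sigma,dW).
\end{equation}
As long as, in addition, $w\in\CN_{\He}^{C_0\eps^{k-3-\tilde\kappa}}$, we have
\begin{equation}\label{motion}
d\xi=\eps^2c(\xi)\,dt
+\CO\big(\eps^{\min\{k-1/2,\ 2k-4,\ 3k-17/2-5\tilde\kappa/4\}}\big)dt+d\CA_t .
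\end{equation}
\end{theorem}

The error in \eqref{motion} is no larger than the errors stated in
\cite[Theorem 2.5, Corollary 2.8]{ABBK}.

\begin{proof}
Lemmas \ref{lem:est} and \ref{lem:coord} give $0<A^{-1}\le C\eps$,
$\|\sigma\|\le C\eps^{1/2}$ and $|A^{-2}(u',\CQ u'')|\le C\eta_1$. They also
bound the first coefficient in \eqref{dA} by
$C\eps(\eps^{-5/2}\|v\|+\eps^{-1})\eta_1\eps$. This proves \eqref{noise}.

By (D1), $\CL(w)=\eps^2cu'+\CB-P(Lv+3uv^2+v^3)$. Since $Pu'=u'$ and
$\|u'\|^2=A+(v,u'')$,
\[
(\sigma,\CL(w))-\eps^2c
=A^{-1}\big[\eps^2c\,(v,u'')+(\CB,u')-(Lu',v)-(3uv^2+v^3,u')\big].
\]
By Lemmas \ref{lem:est} and \ref{lem:lin}, the right side is bounded in
modulus by
\[
C\big(\eps^{3/2}\|v\|+\eps^{K+1/2}+\|v\|^2+\|v\|_{L^3}^3\big).
\]
To estimate the last term, choose $\tilde u\in\CM$ such that $z=w-\tilde u$
satisfies $\|z\|_{H^1}\le C_0\eps^{k-4-\tilde\kappa}$. Pointwise
$|v|\le|z|+C$, and therefore $|v|^3\le Cv^2+C|v|^{7/4}|z|^{5/4}$. H\"older's
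inequality and the embedding $H^1\subset L^{10}$ yield
\[
\|v\|_{L^3}^3\le C\|v\|^2+C\|v\|^{7/4}\|z\|_{H^1}^{5/4}
\le C\eps^{2k-4}+C\eps^{3k-17/2-5\tilde\kappa/4}.\qedhere
\]
\end{proof}

\section{Stochastic stability}\label{sec:stab}

\subsection{The comparison droplet}
Let $\psi=u'/\|u'\|$ be the unit tangent to $\CM$. We begin by removing the
orthogonality constraint from (D2), at the cost of a penalty.

\begin{lemma}\label{lem:gap}
There are $\nu,m>0$ such that every $y\in H^1$ of mean zero satisfies
\[
(Ly,y)+m\eps^{-2}(y,\psi)^2\ge2\nu\eps^2\|y\|_{\He}^2 .
\]
\end{lemma}

\begin{proof}
Write $y=z+\alpha\psi$ with $\alpha=(y,\psi)$. From $f'\ge-1$ and (D2),
\[
\|z\|_{\He}^2\le(Lz,z)+2\|z\|^2\le\frac{3}{\nu_0\eps^2}(Lz,z).
\]
Put $\nu=\nu_0/24$. The form of $L$ is bounded on $\He$, uniformly in
$\eps$, and $\|\psi\|_{\He}\le C$ by (D3) and Lemma \ref{lem:est}. Hence
\[
(Ly,y)\ge8\nu\eps^2\|z\|_{\He}^2-C|\alpha|\,\|z\|_{\He}-C\alpha^2
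\ge4\nu\eps^2\|z\|_{\He}^2-C\eps^{-2}\alpha^2 .
\]
It remains to use $\|y\|_{\He}^2\le2\|z\|_{\He}^2+C\alpha^2$.
\end{proof}

We define $\zeta(t)$, path by path, as the solution of
\begin{equation}\label{ode}
\dot\zeta=\eps^2c(\zeta)
+2m\eps^{-2}\,\frac{(w-u(\zeta),\psi(\zeta))}{\|u'(\zeta)\|},
\qquad\zeta(0)=\xi_0 .
\end{equation}
The right side is continuous in $t$, and smooth and periodic in $\zeta$. So
$\zeta$ exists for all times and is adapted and of class $C^1$. From now on
$u$, $\psi$, $L$ and $\CB$ are evaluated at $\zeta$. The difference
$y=w-u(\zeta)$ has mean zero and $y(0)=v(0)$. By (D1) and the ordinary
chain rule,
\begin{equation}\label{eqy}
\begin{split}
dy&=(\eps^2\Delta y-h)\,dt+dW,\\
h&=P\big[f'(u)y+3uy^2+y^3\big]+2m\eps^{-2}(y,\psi)\psi-\CB .
\end{split}
\end{equation}

\subsection{Bounds in a weighted norm}
For $\mu\ge0$ let
\[
(y,z)_\mu=(y,z)+\mu(\nabla y,\nabla z),\qquad\|y\|_\mu^2=(y,y)_\mu .
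\]
The following deterministic inequality is the core of the proof.

\begin{lemma}\label{lem:diss}
There are $\theta\in(0,1)$ and $C_*>0$ with the following property. Let
$0\le\mu\le\theta\eps^4$, and let $y\in H^2_N$ have mean zero and satisfy
$\|y\|_\mu\le\theta\eps^3$. Then, with $h$ as in \eqref{eqy},
\[
(\eps^2\Delta y-h,\;y-\mu\Delta y)\le-\nu\eps^2\|y\|_\mu^2+C_*\eps^{2K-2}.
\]
\end{lemma}

\begin{proof}
Put $E=\|y\|_{\He}^2$ and $\alpha=(y,\psi)$. The constants $C$ below do not
depend on $\theta$ or $\mu$. We use the Gagliardo-Nirenberg inequality
$\|y\|_{L^p}^p\le C\|y\|^2\|y\|_{H^1}^{p-2}$ for $p=3$ and $p=6$. Since
$\|y\|_{H^1}^2\le\eps^{-2}E$ and $\mu\|y\|_{H^1}^2\le\|y\|_\mu^2$, it gives
\[
\|y\|_{L^3}^3\le C\eps^{-1}\|y\|E\le C\theta\eps^2E,\qquad
\mu\|y\|_{L^6}^6\le C\eps^{-2}\|y\|_\mu^4E\le C\theta\eps^4E .
\]
Testing with $y$, and using Lemma \ref{lem:gap} and Young's inequality, we
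find
\begin{align*}
(\eps^2\Delta y-h,y)
&=-(Ly,y)-2m\eps^{-2}\alpha^2-\int_{\Omega_\delta}(3uy^3+y^4)\,dx+(\CB,y)\\
&\le-2\nu\eps^2E-m\eps^{-2}\alpha^2+C\theta\eps^2E+C\theta^{-1}\eps^{2K-2}.
\end{align*}
Testing with $-\mu\Delta y$ and completing the square, we find
\begin{align*}
(\eps^2\Delta y-h,-\mu\Delta y)\le\frac{\mu}{4\eps^2}\|h\|^2
&\le\frac{C\mu}{\eps^2}
\big(\|y\|^2+\|y\|_{L^6}^6+\eps^{-4}\alpha^2+\eps^{2K}\big)\\
&\le C\theta\big(\eps^2E+\eps^{-2}\alpha^2+\eps^{2K+2}\big).
\end{align*}
Add the two inequalities and fix $\theta$ so that
$2C\theta\le\min\{\nu,m\}$. The claim follows, because $E\ge\|y\|_\mu^2$.
\end{proof}

\subsection{Long-time stability in \texorpdfstring{$L^2$ and $H^1$}{L2 and H1}}

\begin{lemma}\label{lem:exit}
Let $0\le\mu\le\theta\eps^4$ and $\|y(0)\|_\mu<\rho\le\theta\eps^3$. Put
$\gamma=\eta_0+\mu\eta_2+2C_*\eps^{2K-2}$. Then, for every $T>0$,
\[
\mathbb P\Big(\sup_{[0,T]}\|y\|_\mu\ge\rho\Big)
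\le(1+T)\exp\Big(-\frac{\nu\eps^2}{2\gamma}
\big(\rho^2-\|y(0)\|_\mu^2\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $X=\|y\|_\mu^2$, and let $\tau$ be the first time at which $X=\rho^2$.
It\^o's formula for the square of a Hilbert norm reads
\[
dX=\big[2(\eps^2\Delta y-h,y-\mu\Delta y)+\eta_0+\mu\eta_2\big]dt+dM,
\qquad dM=2(y,dW)_\mu .
\]
For $\mu>0$ this is \cite[Theorem 4.2.5]{PR}, applied after localization to
the triple $H^2_N\subset H^1\subset L^2$. For $\mu=0$ it is the usual
formula in $L^2$. By Lemma \ref{lem:diss} and the Cauchy-Schwarz
inequality, up to time $\tau$,
\[
dX\le(\gamma-2\nu\eps^2X)\,dt+dM,\qquad
d\langle M\rangle=4\sum_ja_j^2(y,e_j)_\mu^2\,dt\le4\gamma X\,dt .
\]
With $\lambda=\nu\eps^2/(2\gamma)$, the drift of $e^{\lambda X}$ is
therefore at most
\[
\lambda e^{\lambda X}\big(\gamma-2\nu\eps^2X+2\lambda\gamma X\big)
=\tfrac12\nu\eps^2\,e^{\lambda X}(1-2\lambda X)\le1,
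\]
since $e^x(1-2x)\le1$ for $x\ge0$. The stopped stochastic integral has
bounded quadratic variation on $[0,T]$, and so has mean zero. Hence
\[
e^{\lambda\rho^2}\,\mathbb P(\tau\le T)\le\mathbb E\,e^{\lambda X(\tau\wedge T)}
\le e^{\lambda X(0)}+T\le(1+T)e^{\lambda X(0)} .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $K>k>5$, $\tilde k,\tilde\kappa>0$ and $0<\eta<C_0$, and put
$\beta=\min\{\tilde k,2\tilde\kappa,2(K-k)\}$. Assume that
\[
\|v(0)\|\le\eta\eps^{k-2},\qquad\eta_0\le C\eps^{2k-2+\tilde k}.
\]
There is $c_0>0$ such that the following holds for all small $\eps$ and all
$T>0$.
\begin{enumerate}
\item[(i)] The time $\tau^\star=\inf\{t:\|v(t)\|>C_0\eps^{k-2}\}$ satisfies
\[
\mathbb P(\tau^\star\le T)\le(1+T)\exp(-c_0\eps^{-\beta}).
\]
\item[(ii)] If also $\|\nabla v(0)\|\le\eta\eps^{k-4}$ and
$\eta_2\le C\eps^{2k-6}$, then the same bound holds for
\[
\tau_\eps=\inf\big\{t:\ \|v(t)\|>C_0\eps^{k-2}\ \text{ or }\
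\|\nabla v(t)\|>C_0\eps^{k-4-\tilde\kappa}\big\}.
\]
\end{enumerate}
In particular, for $T=\eps^{-N}$ with any fixed $N$, these probabilities
tend to zero faster than every power of $\eps$.
\end{theorem}

\begin{proof}
Take $\mu=0$ for (i) and $\mu=\eps^{4+2\tilde\kappa}$ for (ii). Fix
$C_1\in(\eta,C_0)$ and let $\rho=C_1\eps^{k-2}$. For small $\eps$ we have
$\mu\le\theta\eps^4$ and, since $k>5$, $\rho\le\theta\eps^3$. In both cases
the assumptions give
\[
\|y(0)\|_\mu^2\le\eta^2(1+\eps^{2\tilde\kappa})\eps^{2k-4},\qquad
\gamma\le C\eps^{2k-2+\beta}.
\]
By Lemma \ref{lem:exit}, we have $\|y\|_\mu<\rho$ on $[0,T]$ outside an
event of probability at most $(1+T)\exp(-c_0\eps^{-\beta})$.

Consider a path with $\|y\|_\mu<\rho$ on $[0,T]$. Lemma \ref{lem:coord},
applied to $(w(t),\zeta(t))$, provides a continuous solution of
\eqref{split} on $[0,T]$ that starts from $\xi_0$. By uniqueness it is
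$\xi(t)$. So \eqref{compare} gives $\|v\|\le\|y\|<C_0\eps^{k-2}$. In case
(ii) it also gives
\[
\|\nabla v\|\le\|\nabla y\|+C\eps^{-1}\|y\|
\le(\mu^{-1/2}+C\eps^{-1})\rho
=C_1(1+C\eps^{1+\tilde\kappa})\eps^{k-4-\tilde\kappa},
\]
which is less than $C_0\eps^{k-4-\tilde\kappa}$ for small $\eps$.
\end{proof}

Choosing $T$ exponentially large, we obtain the range of validity of the
equation of motion.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:main}(ii), let
$T_\eps=\exp(\frac12c_0\eps^{-\beta})$. With probability at least
$1-2/T_\eps$, the solution remains in
$\CN_{\He}^{2C_0\eps^{k-3-\tilde\kappa}}$, and \eqref{noise} and
\eqref{motion} hold, on all of $[0,T_\eps]$.
\end{corollary}

\begin{remark}\label{rem:rough}
Part (i) also holds if $w(0)$ is only in $L^2$. The solution is then
continuous in $L^2$ and has the regularity used above on $[s,T]$ for every
$s>0$. In the proof of Lemma \ref{lem:exit} with $\mu=0$, one integrates
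from $\tau\wedge s$ to $\tau\wedge T$ and lets $s\to0$ by bounded
convergence.
\end{remark}

\begin{remark}
The condition $k>5$ served only to ensure that $\rho\le\theta\eps^3$.
Theorem \ref{thm:main} therefore extends to the borderline value $k=5$,
which is not covered in \cite{ABBK}, provided that $C_0\le\theta$.
\end{remark}

\section{Estimates}\label{sec:est}

It remains to deduce the bounds on the droplet from (D3).

\begin{proof}[Proof of Lemma \ref{lem:est}]
Clearly $u$ is bounded. Put $\omega=e^{-|r|/\eps}$. Since $\Gamma$ has
bounded length and curvature and meets the boundary orthogonally,
\begin{equation}\label{layer}
\int_{\Omega_\delta}\omega\,dx+\int_{\partial\Omega_\delta}\omega\,dS\le C\eps .
\end{equation}
Each derivative of $U$ is bounded by a multiple of $e^{-|R|}$. For $j\ge1$,
the chain rule and (D3) thus give
\[
|\nabla^n\partial_\xi^ju|\le C\eps^{-n-j}(\omega+\eps).
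\]
With \eqref{layer} and $\omega\le1$, this proves all the norm bounds.

For the scalar product, write $\dot U$ and $\ddot U$ for the derivatives of
$U$ at $r/\eps$. We have $u'=\eps^{-1}r_\xi\dot U+\CO(1)$ and
$u''=\eps^{-2}r_\xi^2\ddot U+\CO(\eps^{-1})$. Moreover $|\nabla r|=1$ near
$\Gamma$, and elsewhere $\dot U$ is exponentially small. Consequently
\[
u'u''=\tfrac12\eps^{-2}\,r_\xi^3\,\nabla r\cdot\nabla\big(\dot U^2\big)
+\CO(\eps^{-2}\omega+\eps^{-1}).
\]
The field $r_\xi^3\nabla r$ and its divergence are bounded. Integrating the
first term by parts and using \eqref{layer}, we obtain
$(u',u'')=\CO(\eps^{-1})$.
\end{proof}

\end{document}
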